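\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Regularity of local minimizers of the interaction energy\\
via almost convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo, Delgadino and Mellet proved that compactly supported local minimizers
of the interaction energy have bounded densities when the repulsion is
Newtonian, and H\"older continuous densities when it is more singular. We give a
short proof of both results, with the same exponents and under weaker
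hypotheses, that uses no regularity theorem for obstacle problems. It rests on
one inequality for the defect in Jensen's inequality of the potential. The $BV$
bound and the finiteness of the perimeter of the support also follow.
\end{abstract}

\section{Introduction}

Let $N\ge2$ and let $W:\R^N\to(-\infty,+\infty]$ be an interaction kernel. The
energy and the potential of a probability measure $\mu$ are
\[
E[\mu]=\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y),\qquad \psi=W*\mu .
\]
Since $E$ depends only on the even part of $W$, we take $W$ to be even. We fix
$s\in(0,1]$ and write $W=V+W_a$, where $V$ is the fundamental solution of
$(-\Delta)^s$:
\[
V(x)=c_{N,s}|x|^{2s-N},\qquad\text{or}\quad
V(x)=-\tfrac1{2\pi}\log|x|\quad\text{if }N=2s=2,
\]
with $V(0)=+\infty$. The remainder $W_a$ is less singular; a typical example is
$|x|^q/q$ with $q>0$.

Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} showed that stronger repulsion
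forces local minimizers of $E$ to have supports of larger dimension. For the
kernels above, Carrillo, Delgadino and Mellet \cite{CDM} proved that compactly
supported local minimizers have a density, which is bounded if $s=1$ and lies in
$C^\alpha$ for all $\alpha<1-s$ if $s<1$. They identify $\psi$ with the solution
of an obstacle problem and apply the regularity theorems of Gustafsson
\cite{Gu}, Caffarelli \cite{C} and Silvestre \cite{S}. As the obstacle depends
on $\mu$, these theorems are combined with a bootstrap, which needs extra
integrability or differentiability of $(-\Delta)^sW_a$. Among later results,
Carazzato and Pratelli \cite{CP} bound global minimizers for more general kernels
when the support is convex or the measure is radial. Bullion-Gauthier and Xiao
\cite{BX} obtain $L^2$ densities for anisotropic Coulomb kernels in an external
field, by penalization.

Here we prove the regularity theorems of \cite{CDM} directly. We measure
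$V*\mu$ by its distance from its own averages and prove one inequality for this
quantity, in a few lines if $s=1$ and by a single barrier argument if $s<1$. The
inequality gives the final exponent at once, with no bootstrap, blow-up or
monotonicity formula. Apart from basic facts on Sobolev and $BV$ functions, we
quote only the description of H\"older spaces by second differences and, for the
$BV$ bound, Kato's inequality.

Several ingredients are borrowed. Lemma~\ref{lem:EL} is a pointwise version of
\cite[Proposition 1]{BCLR}, and Lemma~\ref{lem:cont} is the classical continuity
principle with its nearest point proof \cite{L}. Comparing a solution with
averages of its translates is the usual route to semiconvexity in obstacle
problems (see \cite{S} and \cite[Lemma 2.1]{CRS}), and it is classical that
semiconvex superharmonic functions are $C^{1,1}$. For $s<1$ the closest work is
\cite{S}. From it we take the use of $(-\Delta)^{1-s}(-\Delta)^s=-\Delta$ and the
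idea, also found in \cite{AC}, of separating a point from a convex hull. Suprema
over all larger scales are used as in \cite{CRS}. Our $BV$ argument is a finite
difference form of that of Brezis and Kinderlehrer \cite{BK}. What we add is the
one-step inequality \eqref{eq:key}, and the observation that the dependence of
the obstacle on $\mu$ can be absorbed in it.

Section~\ref{sec:EL} derives the Euler--Lagrange condition, and
Section~\ref{sec:main} states the results. Section~\ref{sec:common} contains the
part of the proof common to all $s$. Sections~\ref{sec:newton} and
\ref{sec:frac} treat $s=1$ and $s<1$. Two standard facts on the fractional
Laplacian are checked in the Appendix.

\section{Local minimizers \& the Euler--Lagrange condition}\label{sec:EL}

Our only hypothesis on the kernel is
\begin{enumerate}
\item[(H)] $W_a$ is continuous in $\R^N$, and the distribution
$K=(-\Delta)^sW_a$ belongs to $L^1_{loc}(\R^N)$.
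\end{enumerate}
For $s<1$ this includes $\int|W_a|(1+|x|)^{-N-2s}dx<\infty$, so that $K$ is
defined. Kernels of faster growth can first be cut off outside a large ball,
which changes neither the local minimality of a compactly supported measure nor
its potential in a given bounded set.

The distance $d_\infty(\mu,\mu')$ is the infimum, over couplings $\pi$ of $\mu$
and $\mu'$, of $\sup\{|x-y|:(x,y)\in\supp\pi\}$. A probability measure $\mu$ is
an \emph{$\eps$-minimizer} if $E[\mu]<\infty$ and $E[\mu]\le E[\mu']$ whenever
$d_\infty(\mu,\mu')<\eps$.

Throughout, (H) holds and $\mu$ is an $\eps$-minimizer with compact support $S$.
We may assume $\eps\le1$. We set
\[
u=V*\mu,\qquad \chi_r=|B_r|^{-1}\one_{B_r}.
\]

\begin{lemma}\label{lem:EL}
If $x\in S$, then $\psi(x)\le\psi(y)$ for every $y\in B_\eps(x)$. In particular,
$\psi$ is finite and constant on $S\cap B_\eps(x)$.
\end{lemma}

\begin{proof}
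Let $|x-y|+2r<\eps$. Let $m$ be the normalized restriction of $\mu$ to $B_r(x)$
and $\lambda$ the uniform probability on $B_r(y)$. For small $t>0$, the
probability measure $\mu+t(\lambda-m)$ is at $d_\infty$-distance less than
$\eps$ from $\mu$. Its energy is a quadratic polynomial in $t$. The coefficients
are finite because $m\le C\mu$, $W*\lambda$ is locally bounded, and $W$ is
locally bounded below. Hence
\[
\int\psi\,dm\le\int\psi\,d\lambda=\chi_r*\psi(y).
\]
Let $r\to0$. By lower semicontinuity, the lower limit of the left side is at
least $\psi(x)$. If $\psi(y)<\infty$, the right side tends to $\psi(y)$ by
dominated convergence, since $|\chi_r*V|\le C(1+|V|)$ for $r\le1$. Finally,
$\psi<\infty$ almost everywhere, and the roles of two points of $S$ can be
exchanged.
\end{proof}

\section{Main results \& strategy}\label{sec:main}

\subsection{Regularity of $\psi$ and $\mu$}

\begin{theorem}[Newtonian repulsion]\label{thm:newton}
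Let $s=1$. Then $\psi\in C^{1,1}_{loc}(\R^N)$ and $\mu=\rho\,dx$ with
$\rho\in L^\infty(\R^N)$. The function $F=\Delta W_a*\rho$ is continuous, and
$\rho=F\one_S$ almost everywhere.
\end{theorem}

\begin{theorem}[$BV$ bound]\label{thm:BV}
Let $s=1$. Then $\rho\in BV(\R^N)$. If $F>0$ on $\partial S$, then $S$ has finite
perimeter.
\end{theorem}

\begin{theorem}[More singular repulsion]\label{thm:frac}
Let $0<s<1$. Then $\psi\in C^{1,\gamma}_{loc}(\R^N)$ for all $\gamma<s$, and
$\mu=\rho\,dx$ with $\rho\in C^\alpha(\R^N)$ for all $\alpha<1-s$.
\end{theorem}

\begin{remark}
These statements contain Theorems {\rm 3.4}, {\rm 3.6} and {\rm 3.10} of
{\rm\cite{CDM}}. There $K\in L^p_{loc}$ for some $p>N/(2s)$, so that $W_a$ is
continuous (compare \eqref{eq:param}) and {\rm(H)} holds. The one-sided bound on
$K$ and the further conditions $p>N$, $K\in W^{\eps_0,1}_{loc}$ or
$K\in W^{1,1}_{loc}$ imposed there are not needed. Our bounds on $u$ are global.
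So are those on $\psi$ once $W_a$ is cut off at infinity as in {\rm\cite{CDM}},
since then $\psi=u$ outside a compact set. Without a cutoff they can only be
local, as $W_a=|x|^4$ shows.
\end{remark}

\subsection{The key inequality}

Let $\M_r$ be the set of probability measures on $\overline B_r$ with barycenter
$0$. For a continuous function $v$ put
\[
\omega_v(r)=\sup_{\nu\in\M_r}\|v-\nu*v\|_{L^\infty(\R^N)} .
\]
This is nondecreasing in $r$ and subadditive in $v$. With
$\mathcal D_zv(x)=v(x+z)+v(x-z)-2v(x)$, we have
\begin{equation}\label{eq:omega}
|\mathcal D_zv|\le2\omega_v(|z|),\qquad
\omega_{k*v}\le\|k\|_{L^1}\,\omega_v,\qquad
\omega_v(r)\le \|D^2v\|_{L^\infty}\,r^2 .
\end{equation}
We shall write $\psi=u+h$ near $S$, where $\omega_h$ is at most a small multiple
of $\omega_u$ plus $Cr^2$. We then prove that, for some $L\ge1$,
\begin{equation}\label{eq:key}
\omega_u(r)\le\frac12\sup_{t\ge1}\frac{\omega_u(tr)}{t^\beta}+L\,\omega_h(Lr)
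\qquad\text{for }0<r<\eps/L .
\end{equation}
Here $\beta=2$ if $s=1$, and $\beta$ is arbitrarily close to $1+s$ if $s<1$.
Absorbing the right side into the left gives $\omega_u(r)\le Cr^\beta$.

\section{Continuity and almost convexity of the potential}\label{sec:common}

\begin{lemma}\label{lem:cont}
The function $u$ is continuous in $\R^N$, and $\omega_u(r)\le C(1+r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:EL}, the restriction of $u=\psi-W_a*\mu$ to $S$ is finite and
continuous. So the functions $T_n=(V-n)_+*\mu=u-\min(V,n)*\mu$ are continuous on
$S$ and decrease to $0$ there, uniformly by Dini's theorem. Given $x\in\R^N$,
let $x'$ be a nearest point of $S$. For $y\in S$ we have $|x'-y|\le2|x-y|$, so
$V(x-y)\le aV(x'-y)+b$, where $a=2^{N-2s}$ and $b$ is a constant. Thus
$T_{an+b}(x)\le aT_n(x')$, and $u$ is the uniform limit in $\R^N$ of the
continuous functions $\min(V,n)*\mu$. As $\nabla u$ is bounded outside any
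neighborhood of $S$, $u$ is uniformly continuous, which gives the bound.
\end{proof}

Fix any $R$ with $S\subset B_{R-2}$.

\begin{lemma}\label{lem:split}
For every $\kappa>0$ there are a compactly supported $k$ with
$\|k\|_{L^1}\le\kappa$ and a function $g\in C_c^\infty(\R^N)$ such that
\[
\psi=u+h\quad\text{in }B_R,\qquad\text{where } h=k*u+g .
\]
In particular, $\omega_h(r)\le\kappa\,\omega_u(r)+C_\kappa r^2$.
\end{lemma}

\begin{proof}
Take a radial $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$. Then
$(-\Delta)^s(\zeta V)=\delta_0-\Phi$, where $\Phi=(-\Delta)^s((1-\zeta)V)$ is
smooth. Since $\zeta V$ has compact support, so does $\Phi$ if $s=1$, while
$\Phi$ and its derivatives are $O(|x|^{-N-2s})$ if $s<1$. Convolving with $W_a$
gives
\begin{equation}\label{eq:param}
W_a=(\zeta V)*K+\Phi*W_a ,
\end{equation}
and the last term is smooth. Write $K\one_{B_{3R+1}}=k+k_0$ with
$k_0\in C_c^\infty$ and $\|k\|_{L^1}\le\kappa$. In $B_{3R}$, the function
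\[
W_a-V*k=(\zeta V)*k_0-((1-\zeta)V)*k+\Phi*W_a
\]
is smooth. Take $G\in C_c^\infty$ equal to it in $B_{2R}$, and $g=G*\mu$. The
last claim follows from \eqref{eq:omega}.
\end{proof}

From now on $h$ is any function given by Lemma~\ref{lem:split}.

\begin{lemma}[Almost convexity]\label{lem:convex}
If $r<\eps$ and $\nu\in\M_r$, then $u-\nu*u\le\omega_h(r)$ in $\R^N$.
\end{lemma}

\begin{proof}
Let $w=u-\nu*u$. On $S$ we have $\psi\le\nu*\psi$ by Lemma~\ref{lem:EL}, so
$w\le\nu*h-h\le\omega_h(r)$ there. Outside $S$ we have
$(-\Delta)^sw=-\nu*\mu\le0$. Moreover $w$ is continuous and tends to $0$ at
infinity. If $\sup w>\omega_h(r)$, a fine enough mollification $\tilde w$ of $w$
attains a positive maximum on a compact set $Z$ near which
$(-\Delta)^s\tilde w\le0$. This is impossible: for $s<1$ the integral defining
$(-\Delta)^s\tilde w$ is positive on $Z$, and for $s=1$ the mean value inequality
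makes $Z$ open.
\end{proof}

\begin{lemma}[Absorption]\label{lem:absorb}
Let $1<\beta\le2$, and suppose that \eqref{eq:key} holds with $L$ independent of
$\kappa$. Then $\omega_u(r)\le Cr^\beta$ for all $r>0$.
\end{lemma}

\begin{proof}
For $\tau>0$, the number $A(\tau)=\sup_{r\ge\tau}r^{-\beta}\omega_u(r)$ is finite
by Lemma~\ref{lem:cont}. If $\tau\le r<\eps/L$, then \eqref{eq:key} and
Lemma~\ref{lem:split} give
\[
r^{-\beta}\omega_u(r)\le\big(\tfrac12+\kappa L^{1+\beta}\big)A(\tau)+C_\kappa L^3 .
\]
Choosing $\kappa=L^{-1-\beta}/4$, we get
$A(\tau)\le\max\{A(\eps/L),\,4C_\kappa L^3\}$ for every $\tau>0$.
\end{proof}

\section{Regularity of $\mu$ for Newtonian repulsion}\label{sec:newton}

\subsection{Proof of Theorem \ref{thm:newton}}

Let $2r<\eps$, $\nu\in\M_r$ and $B=\omega_h(2r)$. Since
$\nu*\chi_r\le2^N\chi_{2r}$, we can write
\[
2^N\chi_{2r}=\nu*\chi_r+(2^N-1)\nu',\qquad \nu'\in\M_{2r}.
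\]
The function $u$ is superharmonic. Applying Lemma~\ref{lem:convex} to $\chi_r$
and to $\nu'$, we obtain
\[
2^Nu\ge2^N\chi_{2r}*u\ge(\nu*u-B)+(2^N-1)(u-B),
\]
that is, $\nu*u-u\le2^NB$. Also $u-\nu*u\le B$. Hence
$\omega_u(r)\le2^N\omega_h(2r)$, and \eqref{eq:key} holds with $\beta=2$ and
$L=2^N$.

By Lemma~\ref{lem:absorb}, $|\mathcal D_zu|\le C|z|^2$, so
$D^2u\in L^\infty(\R^N)$ and $\mu=-\Delta u$ has a bounded density $\rho$. In
$B_R$ we have $\psi=u+k*u+g\in C^{1,1}$, and $R$ is arbitrary. The function $F$
is continuous because $\Delta W_a\in L^1_{loc}$ and $\rho$ is bounded with compact
support. Finally, $\nabla\psi$ is locally Lipschitz and vanishes on $S$ by
Lemma~\ref{lem:EL}. Therefore $F-\rho=\Delta\psi=0$ almost everywhere on $S$.
\qed

\subsection{Proof of Theorem \ref{thm:BV}}

For $|e|<\eps$ write $d_ev=v(\cdot+e)-v$, and let $w=d_e\psi$, so that
$\Delta w=d_eF-d_e\rho$. If $w(x)>0$, then $x+e\notin S$ by Lemma~\ref{lem:EL},
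so $d_e\rho(x)\le0$. If $w(x)<0$, then $x\notin S$, so $d_e\rho(x)\ge0$. On
$\{w=0\}$ we have $\Delta w=0$ almost everywhere. In all three cases
\[
|d_e\rho|\le\sign(w)\Delta w+|d_eF| .
\]
Kato's inequality \cite{K} states that $\sign(w)\Delta w\le\Delta|w|$ in the
sense of distributions. Test with $\zeta\in C_c^\infty(B_{R-1})$ such that
$0\le\zeta\le1$ and $\zeta=1$ on $S+B_\eps$. In $B_R$ we have
$F=\Delta h=\Delta g-k*\rho$, and we take $\kappa=1/2$. Then
\[
\|d_e\rho\|_{L^1}\le\int|w|\,|\Delta\zeta|+\int\zeta\,|d_eF|
\le C|e|+\tfrac12\|d_e\rho\|_{L^1}.
\]
Thus $\rho\in BV$, and so $F=\Delta g-k*\rho\in BV(B_R)$. If $F>0$ on
$\partial S$, then $F\ge c>0$ in a neighborhood of $\partial S$, in which
$\one_S=\rho/F$ has bounded variation. Away from $\partial S$, $\one_S$ is
locally constant. \qed

\section{Repulsion more singular than Newtonian}\label{sec:frac}

Let $s<1$. Fix $\beta$ with $\max(1,2s)<\beta<1+s$, and put
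\[
\sigma=1-s,\qquad \alpha=\beta-2s,\qquad a=\tfrac12(\alpha+\sigma),
\qquad\text{so that } 0<\alpha<a<\sigma .
\]
We use two standard facts (see the Appendix), in which $[\,\cdot\,]_\alpha$
denotes the H\"older seminorm on $\R^N$.
\begin{enumerate}
\item[(F1)] If $v$ is bounded and continuous and $|\mathcal D_zv|\le A|z|^\beta$
for all $z$, then $[\nabla v]_{\beta-1}+[(-\Delta)^sv]_\alpha\le CA$.
\item[(F2)] $(-\Delta)^\sigma (x_N)_+^a=c\,x_N^{a-2\sigma}$ in $\{x_N>0\}$, with
$c>0$.
\end{enumerate}

\begin{proposition}\label{prop:frac}
Inequality \eqref{eq:key} holds with a constant $L$ that depends only on $N$,
$s$ and $\beta$.
\end{proposition}

\begin{proof}
In this proof, constants depend only on $N,s,\beta$ and on the parameters shown.
We take $L\ge6$. Fix $x_0\in\R^N$ and $r<\eps/L$, and let
$A=\sup_{t\ge1}t^{-\beta}\omega_u(tr)\in(0,\infty)$. Replace $u$ by
$A^{-1}u(x_0+r\,\cdot)$, and rescale $h$, $\psi$ and $S$ in the same way. Then
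$u$ is still the potential $V*\mu$ of a finite positive measure with support $S$,
Lemmas~\ref{lem:EL} and~\ref{lem:convex} hold with some $\eps>L$, and
\[
\omega_u(t)\le t^\beta\quad\text{for }t\ge1 .
\]
We must show that $|\nu*u(0)-u(0)|\le\frac12+L\,\omega_h(L)$ for $\nu\in\M_1$.
As $\omega_u(1)\le1$, we may assume $\omega_h(L)\le1/L$. By
Lemma~\ref{lem:convex},
\begin{equation}\label{eq:ac}
u-\nu'*u\le1/L\quad\text{in }\R^N,\qquad\text{for all }\nu'\in\M_L .
\end{equation}
So it remains to prove $\nu*u(0)-u(0)\le\frac12$. Let
$\Sigma=S\cap\overline B_{L/2}$.

\medskip\noindent
\emph{Case 1: $\overline B_1$ lies in the convex hull of $\Sigma$.}
By Lemma~\ref{lem:EL}, $\psi=u+h$ equals a constant $c_0$ on $\Sigma$, and
$\psi\ge c_0$ on $\overline B_{L/2}$. Each $y\in\overline B_1$ is a convex
combination of points of $\Sigma$, so $\nu'*\psi(y)=c_0$ for some $\nu'\in\M_L$.
Then \eqref{eq:ac} and $\omega_h(L)\le1/L$ give $\psi(y)\le c_0+2/L$. Hence
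$\nu*\psi(0)-\psi(0)\le2/L$, and $\nu*u(0)-u(0)\le3/L\le\frac12$.

\medskip\noindent
\emph{Case 2: some point of $\overline B_1$ lies outside the convex hull of
$\Sigma$.} After a rotation, $\Sigma\subset\{x_N>-1\}$. We show that $\mu$ is
then small at unit scale.

\smallskip\noindent
\emph{Step 1: mollification.} Let $\Gamma$ be the fundamental solution of
$-\Delta$. The function $\Gamma-\chi_{1/2}*\Gamma$ is nonnegative and supported in
$\overline B_{1/2}$. Convolve it with a smooth radial probability density
$\eta_0$ supported in $B_{1/2}$, and normalize. The result is a smooth radial
probability density $\eta$, supported in $B_1$, with
$-\Delta\eta=C\eta_0*(\delta_0-\chi_{1/2})$. Put $f=\eta*\mu\in C_c^\infty$ and
$U=\eta*u=V*f$. By \eqref{eq:ac},
\begin{equation}\label{eq:sub}
(-\Delta)^\sigma f=-\Delta U=C\eta_0*(u-\chi_{1/2}*u)\le C/L\quad\text{in }\R^N .
\end{equation}
For $|z|\ge1$ we have $|\mathcal D_zU|\le2|z|^\beta$. Since $D^2\eta$ is even and
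has mean zero, $|D^2U|=\frac12\big|\int D^2\eta(z)\,\mathcal D_zu\,dz\big|\le C$.
Thus $|\mathcal D_zU|\le C|z|^\beta$ for all $z$, and (F1) gives
$[f]_\alpha\le C$. As $f$ vanishes on $\overline B_{L/2-1}\cap\{x_N\le-2\}$, it
follows that
\begin{equation}\label{eq:growth}
f\le C(1+|x|)^\alpha\ \text{ in }\R^N,\qquad
f\le C(x_N+2)_+^\alpha\ \text{ in }B_{L/2-3}.
\end{equation}

\smallskip\noindent
\emph{Step 2: a barrier.} Let $p(x)=(x_N+2)_+^a$ and $q(x)=(1+|x|^2)^{a/2}$.
Since $|\mathcal D_zq|\le C\min(|z|^2,|z|^a)$, the function $(-\Delta)^\sigma q$
is bounded. Given $\theta\in(0,1)$, we claim that
\begin{equation}\label{eq:barrier}
f\le\theta p+\theta'q\quad\text{in }\R^N,
\end{equation}
provided $\theta'\in(0,\theta)$ is small in terms of $\theta$, and $L$ is large in
terms of $\theta$ and $\theta'$.

Otherwise $f-\theta p-\theta'q$ attains a positive global maximum at some point
$\bar x$. Since $a>\alpha$, the inequality $\theta'q(\bar x)<f(\bar x)$ and the
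first bound in \eqref{eq:growth} give $|\bar x|\le C(\theta')$. So
$\bar x\in B_{L/2-3}$ if $L$ is large. Then $\theta p(\bar x)<f(\bar x)$ and the
second bound give $0<\bar x_N+2\le C(\theta)$. In particular $p$ is smooth near
$\bar x$. At a global maximum $(-\Delta)^\sigma$ is nonnegative, so
\eqref{eq:sub} and (F2) yield
\[
C/L\ge(-\Delta)^\sigma f(\bar x)\ge c\,\theta\,(\bar x_N+2)^{a-2\sigma}-C\theta'
\ge c(\theta)-C\theta',\qquad c(\theta)>0 .
\]
This is false for small $\theta'$ and large $L$, which proves \eqref{eq:barrier}.

\smallskip\noindent
\emph{Step 3: conclusion.} We have
\[
(\nu*\eta*V-V)(y)\le C(1+|y|)^{-N-2\sigma}\quad\text{in }\R^N .
\]
For $|y|\le4$ this holds because $\eta*V$ is bounded and $V\ge0$. For $|y|>4$ it
follows from Taylor's formula, because $\nu*\eta\in\M_2$ and
$|D^2V(y)|\le C|y|^{-N-2\sigma}$. By \eqref{eq:ac}, $u\le\eta*u+1/L$. Therefore
\begin{align*}
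\nu*u(0)-u(0)&\le\frac1L+C\int\frac{d\mu(y)}{(1+|y|)^{N+2\sigma}}\\
&\le\frac1L+C\int\frac{f(y)\,dy}{(1+|y|)^{N+2\sigma}}\le\frac1L+C\theta .
\end{align*}
The second inequality holds because the weight is comparable to its convolution
with $\eta$. The third follows from \eqref{eq:barrier} and $a<2\sigma$. Choose
$\theta$ with $C\theta\le\frac14$, then $\theta'$, and then $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
Proposition~\ref{prop:frac} and Lemma~\ref{lem:absorb} give
$|\mathcal D_zu|\le C|z|^\beta$, and $u$ is bounded. By (F1),
$u\in C^{1,\beta-1}(\R^N)$, and $\mu=(-\Delta)^su$ has a density in
$C^{\beta-2s}(\R^N)$. In $B_R$ we have $\psi=u+k*u+g\in C^{1,\beta-1}$. The radius
$R$ is arbitrary, and $\beta$ can be taken as close to $1+s$ as we wish.
\end{proof}

\appendix
\section{Two facts on the fractional Laplacian}

\begin{proof}[Proof of {\rm(F1)}]
For $1<\beta<2$, the description of H\"older spaces by second differences
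\cite[Chapter V, \S4]{St} gives
$[\nabla v]_{\beta-1}\le C(A+\|v\|_{L^\infty})$. Applying this to
$v(\lambda\,\cdot)$ and letting $\lambda\to\infty$ removes the last term. Hence
\[
|\mathcal D_zv(x)-\mathcal D_zv(y)|\le CA\,|z|^{\beta-1}\min(|z|,|x-y|).
\]
Insert this in $(-\Delta)^sv=-c\int\mathcal D_zv\,|z|^{-N-2s}dz$. As
$2s<\beta<1+2s$, the result is at most $CA|x-y|^{\beta-2s}$.
\end{proof}

\begin{proof}[Proof of {\rm(F2)}]
Integrating in the first $N-1$ variables and scaling, we see that $c$ is a
positive multiple of
\begin{align*}
\mathrm{P.V.}\!\int_{\R}\frac{1-t_+^a}{|1-t|^{1+2\sigma}}\,dt
&=\frac a{2\sigma}\,\mathrm{P.V.}\!\int_0^\infty
\frac{t^{a-1}\sign(1-t)}{|1-t|^{2\sigma}}\,dt\\
&=\frac a{2\sigma}\int_0^1\frac{t^{a-1}-t^{2\sigma-a-1}}{(1-t)^{2\sigma}}\,dt .
\end{align*}
Here we integrated by parts and then substituted $t\mapsto1/t$ on $(1,\infty)$.
If $(1-\tau,1+\tau)$ is excised, each step produces an error
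$O(\tau^{2-2\sigma})$, which vanishes in the limit. The last integrand is
positive because $a<\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} I.~Athanasopoulos and L.~A.~Caffarelli. Optimal regularity of lower
dimensional obstacle problems. \emph{Zap. Nauchn. Sem. POMI}, 310:49--66, 2004.

\bibitem{BCLR} D.~Balagu\'e, J.~A.~Carrillo, T.~Laurent, and G.~Raoul.
Dimensionality of local minimizers of the interaction energy. \emph{Arch. Ration.
Mech. Anal.}, 209:1055--1088, 2013.

\bibitem{BK} H.~Brezis and D.~Kinderlehrer. The smoothness of solutions to
nonlinear variational inequalities. \emph{Indiana Univ. Math. J.}, 23:831--844,
1974.

\bibitem{BX} T.~Bullion-Gauthier and K.~Xiao. $L^2$-regularity of minimizers of
anisotropic interaction functionals. arXiv:2609.19181, 2026.

\bibitem{C} L.~A.~Caffarelli. The obstacle problem revisited. \emph{J. Fourier
Anal. Appl.}, 4:383--402, 1998.

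\bibitem{CRS} L.~A.~Caffarelli, X.~Ros-Oton, and J.~Serra. Obstacle problems for
integro-differential operators: regularity of solutions and free boundaries.
\emph{Invent. Math.}, 208:1155--1211, 2017.

\bibitem{CP} D.~Carazzato and A.~Pratelli. On the existence and boundedness of
minimizing measures for a general form of non-local energies. arXiv:2205.09412,
2022.

\bibitem{CDM} J.~A.~Carrillo, M.~G.~Delgadino, and A.~Mellet. Regularity of local
minimizers of the interaction energy via obstacle problems. \emph{Comm. Math.
Phys.}, 343:747--781, 2016. Theorem numbers refer to the June 2014 version,
arXiv:1406.4040.

\bibitem{Gu} B.~Gustafsson. A simple proof of the regularity theorem for the
variational inequality of the obstacle problem. \emph{Nonlinear Anal.},
10:1487--1490, 1986.

\bibitem{K} T.~Kato. Schr\"odinger operators with singular potentials.
\emph{Israel J. Math.}, 13:135--148, 1972.

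\bibitem{L} N.~S.~Landkof. \emph{Foundations of Modern Potential Theory}.
Springer, 1972.

\bibitem{S} L.~Silvestre. Regularity of the obstacle problem for a fractional
power of the Laplace operator. \emph{Comm. Pure Appl. Math.}, 60:67--112, 2007.

\bibitem{St} E.~M.~Stein. \emph{Singular Integrals and Differentiability
Properties of Functions}. Princeton University Press, 1970.

\end{thebibliography}
\end{document}
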